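\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\Rfree}{R^{\mathrm{free}}}

\title{Recurrence and Transience under Increasing Conductances\\
A Short Proof by Monotonicity of the Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a discrete-time random walk whose conductances are prescribed
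in advance, increase with time and stay below a fixed network. Li and Park
proved that the walk is recurrent if this upper network is recurrent, and
transient if the initial network is transient. Moumeni gave a second proof,
through a comparison with the network frozen at the starting time.

We give a shorter proof, based on one observation: the Dirichlet energy
does not increase when the backward equation of the walk is solved from a
terminal time down to the starting time. It follows that the probability
of leaving a finite set before hitting a vertex, as a function of the
starting point, has energy at most the corresponding capacity in the upper
network. Recurrence is an immediate consequence. The same computation with
a source term bounds the expected number of visits. Moumeni's comparison
estimates follow by orthogonality, and the constant in his escape estimate
improves from $2$ to $1$.
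\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph.
A conductance configuration $c$ gives each edge a positive weight. We regard
it as a symmetric function on $V\times V$ which vanishes on nonadjacent
pairs, and we attach to it
\[
 \pi_c(x)=\sum_y c(x,y),\qquad K_c(x,y)=\frac{c(x,y)}{\pi_c(x)},
\]
and
\[
 \cE_c(f,g)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))(g(x)-g(y)),
 \qquad \cE_c(f)=\cE_c(f,f).
\]
The environment is a deterministic sequence of configurations such that
\begin{equation}\label{eq:monotone}
 0<c_0(e)\leq c_t(e)\leq c_{t+1}(e)\leq\bar c(e)<\infty,
 \qquad e\in E,\ t\geq0.
\end{equation}
An index $t$ stands for $c_t$, and $\pi_\infty=\lim_t\pi_t$.
Under $\PP_{s,x}$ the walk $(X_t)_{t\geq s}$ starts from $X_s=x$ and uses
$K_t$ to move from time $t$ to time $t+1$. We put
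$\tau_A^s=\inf\{t\geq s:X_t\in A\}$ and $\tau_o^s=\tau_{\{o\}}^s$.
The law of the homogeneous walk with kernel $K_c$ started at $x$ is $\PP_x^c$.

Our main purpose is to give a short proof of the following theorem. It is
due to Li and Park \cite[Theorem~1.6]{LiPark26}, and we state it in the form
of \cite[Theorem~1.1]{Moumeni26}.

\begin{theorem}[Recurrence]\label{thm:recurrence}
Suppose that \eqref{eq:monotone} holds and that $(G,\bar c)$ is recurrent.
Then $\PP_{s,x}(\tau_o^s<\infty)=1$ for all $s\geq0$ and $x,o\in V$.
Furthermore, $\PP_{s,x}$-almost surely, the walk visits each vertex
infinitely many times.
\end{theorem}

The idea fits in one line. Let $f_t(x)$ be the expected value of a payoff
collected by the walk started from $x$ at time $t$. Away from the set where
the walk is stopped, $f_t=K_tf_{t+1}$. Averaging with $K_t$ does not increase
$\cE_t$, and $\cE_t\leq\cE_{t+1}$. Hence
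\begin{equation}\label{eq:idea}
 \cE_t(f_t)\leq\cE_t(f_{t+1})\leq\cE_{t+1}(f_{t+1}).
\end{equation}
Thus a payoff of small energy gives an expected value of small energy,
however far away the terminal time is.

We now fix the notation for finite domains. Let $D$ be a finite connected
set containing $o$, and put $F=D\setminus\{o\}$ and $A=\{o\}\cup D^c$.
Call a function \emph{admissible} if it equals $0$ at $o$ and $1$ on $D^c$.
We use two classical facts about fixed networks \cite[Chapter~2]{LP16}.
First, the function
\[
 u_c^D(x)=\PP_x^c(\tau_{D^c}<\tau_o)
\]
is admissible, satisfies $K_cu_c^D=u_c^D$ on $F$, and has the least energy
among admissible functions. This least energy is
\[
 C_c^D=\cE_c(u_c^D)=1/\Reff^c(o,D^c).
\]
Second, $(G,c)$ is recurrent if and only if $C_c^{D_n}\to0$ along an
exhaustion $D_n\uparrow V$.

By the first fact, $C_t^D$ increases to a limit $C_*^D\leq C_{\bar c}^D$.
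For the inhomogeneous walk, the analogue of $u_s^D$ is the admissible function
\[
 p_s^D(x)=\PP_{s,x}(\tau_{D^c}^s<\tau_o^s),\qquad x\in V.
\]
From \eqref{eq:idea} we obtain a Dirichlet principle for this function.

\begin{theorem}[Energy of the exit probability]\label{thm:energy}
Under \eqref{eq:monotone}, for all $D$ as above and all $s\geq0$,
\[
 \cE_s(p_s^D)\leq C_*^D\leq C_{\bar c}^D.
\]
\end{theorem}

Let $\Rfree_s(x,o)$ be the smallest constant $R$ such that
$(f(x)-f(o))^2\leq R\,\cE_s(f)$ for all $f$ of finite energy.
By the Cauchy--Schwarz inequality, it is at most
$\sum_{e\in\gamma}1/c_s(e)$ for any simple path $\gamma$ from $x$ to $o$.

\begin{corollary}[Escape estimate]\label{cor:escape}
Under \eqref{eq:monotone}, for all $s\geq0$ and $x\in F$,
\begin{equation}\label{eq:escape}
 \PP_{s,x}(\tau_{D^c}^s<\tau_o^s)
 \leq\sqrt{\frac{\Rfree_s(x,o)}{\Reff^{\bar c}(o,D^c)}}.
\end{equation}
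\end{corollary}

This is \cite[Corollary~1.3]{Moumeni26} without its factor $2$.
Letting $D$ grow gives Theorem~\ref{thm:recurrence}.

Theorem~\ref{thm:energy} also contains the comparison estimate of
\cite[Theorem~1.2]{Moumeni26}, although we do not need it for recurrence.
To state it, let $K_s^F$ be the restriction of $K_s$ to $F\times F$.
For a signed measure $\nu$ on $F$ and for $x\in F$, put
\[
 H_s^D(\nu)=\sup_{f|_A=0}\{2\nu(f)-\cE_s(f)\},
 \qquad R_s^D(x,A)=H_s^D(\delta_x).
\]

\begin{theorem}[Comparison with the frozen network]\label{thm:comparison}
Under \eqref{eq:monotone}, for all $s\geq0$ and $x\in F$,
\[
 |p_s^D(x)-u_s^D(x)|
 \leq\sqrt{(C_*^D-C_s^D)\,H_s^D(\delta_xK_s^F)}
 \leq\sqrt{(C_{\bar c}^D-C_s^D)\,R_s^D(x,A)}.
\]
\end{theorem}

\subsection{Transience}

Fix $o\in V$ and let $C_c(V)$ be the space of finitely supported functions.
The capacity of $o$ at time $t$ is
\[
 \kappa_t=\inf\{\cE_t(f):f\in C_c(V),\ f(o)=1\}.
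\]
It is positive exactly when $(G,c_t)$ is transient \cite[Chapter~2]{LP16}.
It increases with $t$, and the choice $f=\1_{\{o\}}$ shows that its limit
$\kappa_*$ is at most $\pi_\infty(o)$. We also put
\[
 u_t(x)=\PP_x^{c_t}(\tau_o=\infty),\qquad
 q_t(o)=\PP_{t,o}(X_n\neq o\text{ for all }n>t),
\]
and
\[
 H_t^o(\delta_x)=\sup\{2f(x)-\cE_t(f):f\in C_c(V),\ f(o)=0\}.
\]
This supremum is finite, being at most $\Rfree_t(x,o)$.

\begin{theorem}[Transience and late-time escape]\label{thm:transience}
Suppose that \eqref{eq:monotone} holds and that $(G,c_0)$ is transient.
For all $s\geq0$ and $x,o\in V$,
\begin{equation}\label{eq:visits}
 \sum_{t\geq s}\PP_{s,x}(X_t=o)\leq\frac{2\pi_\infty(o)}{\kappa_s}<\infty.
\end{equation}
In particular, almost surely no vertex is visited infinitely often.
Furthermore,
\begin{align}
 \PP_{s,x}(\tau_o^s=\infty)
 &\geq u_s(x)-\sqrt{(\kappa_*-\kappa_s)H_s^o(\delta_x)},
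 \qquad x\neq o,\label{eq:avoid}\\
 q_s(o)&\geq\frac{\kappa_s}{\pi_s(o)}
 -\sqrt{\frac{\kappa_*-\kappa_s}{\pi_s(o)}},\label{eq:no-return}
\end{align}
and therefore $\liminf_{s\to\infty}q_s(o)\geq\kappa_*/\pi_\infty(o)>0$.
\end{theorem}

This includes all the assertions of \cite[Theorem~1.4]{Moumeni26}.
Inequality~\eqref{eq:visits} is the bound of \cite[Theorem~1.8]{LiPark26}.

\begin{remark}[Nonadaptive random environments]
Suppose that the environment is random and that, given the whole sequence
$(c_t)$, the walk is the Markov chain with kernels $(K_t)$. Then the results
above hold for the conditional law of the walk, on the event that their
hypotheses are satisfied.
\end{remark}

\subsection{Historical comments}

The recurrence and transience statements were conjectured by Amir,
Benjamini, Gurel-Gurevich and Kozma \cite[Conjecture~7.1]{ABGK20}, who proved
recurrence on trees and both statements on the half-line. Dembo, Huang and
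Sidoravicius conjectured the recurrence statement for growing subgraphs
\cite[Conjecture~1.10]{DHS14}. Under geometric assumptions, transience can
be deduced from the heat-kernel bounds of \cite{DHMP17,DHZ19}.

The conjectures for increasing conductances were settled by Li and
Park~\cite{LiPark26}. They represent each increase of conductance by a new
parallel edge, and add up over time the net currents carried by the walk.
They bound the energy of the resulting flow by expanding it as a double
sum over times, and then test the flow against a harmonic potential.
Moumeni~\cite{Moumeni26} writes $p_s^D-u_s^D$ as a series involving the
successive changes of the frozen potentials. He controls this series with
an inequality for two Dirichlet forms and a contraction property of the
dual energy. In both proofs, the main estimate concerns the law of the
walk, which evolves forwards from one starting point.

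We estimate instead an expectation as a function of the starting point.
Its energy is monotone at each step. As a result, we need no flows and no
sums of error terms, and the frozen potentials at different times are never
compared.

The two inequalities in \eqref{eq:idea} are not new when taken separately.
The first says that Jacobi's iteration for the discrete Dirichlet problem
does not increase the energy. It belongs to the classical theory of
relaxation methods; see \cite{Young71}, and \cite{DS84} for networks.
For functions vanishing at $o$, it is also derived from the spectral theorem
in the proof of \cite[Lemma~4.3]{Moumeni26}, where it serves to contract the
dual energy. The second is the inequality behind Rayleigh's monotonicity
principle. Dembo, Huang and Zheng~\cite{DHZ19} use a similar backward
monotonicity for weighted $\ell^2(\pi_t)$ norms, and energy estimates are a
standard tool for parabolic equations governed by time-dependent forms
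(see for instance \cite{EL16}). Our contribution is to apply the two
inequalities together to the hitting problem itself, with its nonzero
boundary values or its source term.

We do not revisit the criterion for growing finite sets in
\cite[Theorem~1.6]{Moumeni26}, which is independent of the results above.
Nor do we treat the further results of \cite{LiPark26}, such as those in
continuous time.

Section~\ref{sec:examples} contains some illustrations, which are not used
later. Theorem~\ref{thm:recurrence} is proved in
Sections~\ref{sec:one-step}--\ref{sec:recurrence}, and
Theorem~\ref{thm:comparison} in Section~\ref{sec:comparison}.
Transience is treated in Section~\ref{sec:transience}.
Appendix~\ref{sec:general} shows that our proofs of recurrence and of
\eqref{eq:visits} also work in the generality of Li and Park, who allow
zero conductances and infinite degrees.

\section{Examples and consequences}\label{sec:examples}

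\subsection{The constant in the escape estimate}

Take the half-line $\{0,1,2,\ldots\}$ with unit conductances at all times,
and let $o=0$, $D=\{0,\ldots,n\}$ and $x=n$. The left-hand side of
\eqref{eq:escape} equals $n/(n+1)$ and the right-hand side equals
$\sqrt{n/(n+1)}$. Since $n$ is arbitrary, the constant $1$ in
Corollary~\ref{cor:escape} cannot be lowered.

\subsection{Bounded conductances on the lattice}

Let $G=\Z^d$ and suppose that $1\leq c_t\leq c_{t+1}\leq M$.
For $d\leq2$, Theorem~\ref{thm:recurrence} applies with $\bar c\equiv M$.
For $d\geq3$, we have $\pi_\infty(o)\leq2dM$, and $\kappa_s$ is at least the
capacity of $o$ in the unit lattice. By \eqref{eq:visits}, the expected
number of visits to $o$ is then at most $2M$ times the Green function
at $(o,o)$ of simple random walk.

\subsection{The role of the hypotheses}

Each inequality in \eqref{eq:idea} uses one hypothesis. The first needs the
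backward equation $f_t=K_tf_{t+1}$ with a deterministic reversible kernel.
This equation is lost when the environment reacts to the walk, and the
recurrence theorem then fails even on $\Z^2$ \cite[Theorem~6.1]{ABGK20}.
The second needs the conductances to increase. For decreasing conductances
it is reversed, and counterexamples are given in
\cite[Theorems~1.9 and~1.10]{LiPark26}.

\section{Monotonicity of the energy and finite-volume estimates}
\label{sec:energy}

All the functions whose energy we compute are constant outside a finite set.
By local finiteness, this class is preserved by each $K_t$, and the
energies are finite sums.

\subsection{One averaging step}\label{sec:one-step}

Here $c$ is a fixed configuration, and we drop it from the notation.
The symmetry of $c$ gives the summation by parts formula
\begin{equation}\label{eq:parts}
 \cE(f,g)=\sum_x\pi(x)\,g(x)\,(f-Kf)(x),\qquad g\in C_c(V).
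\end{equation}

\begin{lemma}[Averaging]\label{lem:averaging}
If $f$ and $h$ are equal to the same constant outside a finite set, then
\begin{equation}\label{eq:averaging}
 \cE(h)-\cE(f)\leq2\sum_x\pi(x)\,(h-f)(x)\,(h-Kf)(x).
\end{equation}
In particular, $\cE(h)\leq\cE(f)$ if $h(x)\in\{f(x),Kf(x)\}$ for every $x$.
\end{lemma}

\begin{proof}
Put $g=h-f$. From $(a-b)^2\leq2a^2+2b^2$ we get
$\cE(g)\leq2\sum_x\pi(x)g(x)^2$. Together with \eqref{eq:parts}, this gives
\[
 \cE(h)-\cE(f)=2\cE(f,g)+\cE(g)
 \leq2\sum_x\pi(x)\,g(x)\,(f-Kf+g)(x),
\]
which is \eqref{eq:averaging}. In the particular case, every term of the
sum vanishes.
\end{proof}

\subsection{The stopped evolution}

\begin{lemma}[Backward monotonicity]\label{lem:backward}
Let $B\subseteq V$, let $T\geq0$, and let $f$ be constant outside a finite
set. For $t\leq T$ put
\[
 f_t(x)=\EE_{t,x}\bigl[f(X_{T\wedge\tau_B^t})\bigr].
\]
Then $\cE_t(f_t)\leq\cE_T(f)$ for all $t\leq T$.
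\end{lemma}

\begin{proof}
We have $f_T=f$. For $t<T$, the Markov property gives $f_t=K_tf_{t+1}$ off
$B$, while $f_t=f_{t+1}$ on $B$. Lemma~\ref{lem:averaging} and
$c_t\leq c_{t+1}$ therefore give
$\cE_t(f_t)\leq\cE_t(f_{t+1})\leq\cE_{t+1}(f_{t+1})$.
\end{proof}

To let $T$ tend to infinity, we need the usual fact that the walk cannot
stay in the finite set $F$ forever:
\begin{equation}\label{eq:absorption}
 \PP_{s,x}(\tau_A^s<\infty)=1.
\end{equation}
Indeed, fix a path to $o$ from each vertex of $F$. Since
$K_t(y,z)\geq c_0(y,z)/\pi_\infty(y)$, there are $m\geq1$ and $a>0$ such
that, from any vertex of $F$ and any time, the walk hits $o$ within $m$
steps with probability at least $a$. Hence
$\PP_{s,x}(\tau_A^s>s+km)\leq(1-a)^k$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Apply Lemma~\ref{lem:backward} with $B=A$, $T\geq s$ and $f=u_T^D$.
The resulting function $f_s$ is admissible and satisfies
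$\cE_s(f_s)\leq C_T^D\leq C_*^D$. Since $f$ is admissible and takes values
in $[0,1]$,
\[
 |f_s(x)-p_s^D(x)|\leq\PP_{s,x}(\tau_A^s>T).
\]
By \eqref{eq:absorption}, $f_s\to p_s^D$ pointwise as $T\to\infty$.
Only the finitely many edges meeting $D$ contribute to the energy, so the
bound passes to the limit.
\end{proof}

\subsection{Escape probabilities and recurrence}\label{sec:recurrence}

\begin{proof}[Proof of Corollary~\ref{cor:escape}]
Since $p_s^D(o)=0$, Theorem~\ref{thm:energy} gives
\[
 p_s^D(x)^2\leq\Rfree_s(x,o)\,\cE_s(p_s^D)
 \leq\Rfree_s(x,o)\,C_{\bar c}^D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Let $x\neq o$, and let $D_n\uparrow V$ be finite connected sets containing
$x$ and $o$. By \eqref{eq:absorption}, a walk which never hits $o$ leaves
$D_n$ almost surely. Since $(G,\bar c)$ is recurrent,
\[
 \PP_{s,x}(\tau_o^s=\infty)\leq p_s^{D_n}(x)
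 \leq\sqrt{\Rfree_s(x,o)\,C_{\bar c}^{D_n}}\longrightarrow0.
\]
So $o$ is hit almost surely from every starting point and time.
By the Markov property at any time $t\geq s$, it is almost surely visited
at or after time $t$. It remains to intersect these events over the
countably many pairs $(t,o)$.
\end{proof}

\subsection{Comparison with the frozen network}\label{sec:comparison}

We record two standard identities and one inequality for the network at
time $s$. If $f$ is admissible, then $f-u_s^D$ is supported in $F$, where
$u_s^D$ is harmonic. By \eqref{eq:parts} it is orthogonal to $u_s^D$, so
\begin{equation}\label{eq:pythagoras}
 \cE_s(f-u_s^D)=\cE_s(f)-C_s^D.
\end{equation}
Formula~\eqref{eq:parts} for the pair $(u_s^D,1-u_s^D)$ gives
\begin{equation}\label{eq:current}
 \pi_s(o)\,K_su_s^D(o)=C_s^D.
\end{equation}
Finally, let $w$ vanish on $A$. Testing the supremum which defines $H_s^D$
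on the multiples of $w$, we get
\begin{equation}\label{eq:duality}
 \nu(w)^2\leq H_s^D(\nu)\,\cE_s(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Put $w=p_{s+1}^D-u_s^D$, which vanishes on $A$. By \eqref{eq:pythagoras},
$\cE_s\leq\cE_{s+1}$ and Theorem~\ref{thm:energy},
\[
 \cE_s(w)=\cE_s(p_{s+1}^D)-C_s^D\leq C_*^D-C_s^D.
\]
On $F$ we have $p_s^D=K_sp_{s+1}^D$ and $u_s^D=K_su_s^D$. Hence
$p_s^D(x)-u_s^D(x)=(\delta_xK_s^F)(w)$, and \eqref{eq:duality} gives the
first inequality.

For the second, let $f$ vanish on $A$ and put $h=\1_F\,K_sf$.
By Lemma~\ref{lem:averaging},
\[
 2(\delta_xK_s^F)(f)-\cE_s(f)\leq2h(x)-\cE_s(h)\leq H_s^D(\delta_x).
\]
Thus $H_s^D(\delta_xK_s^F)\leq R_s^D(x,A)$. We conclude with
$C_*^D\leq C_{\bar c}^D$.
\end{proof}

\section{Transience and escape from a vertex}\label{sec:transience}

We now prove Theorem~\ref{thm:transience}. The network $(G,c_0)$ is assumed
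transient, so that $\kappa_s\geq\kappa_0>0$. The two subsections are
independent of each other.

\subsection{The expected number of visits}\label{sec:visits}

\begin{proof}[Proof of \eqref{eq:visits}]
Fix $T>s$. For $s\leq t\leq T$, put
\[
 g_t(x)=\sum_{n=t}^{T-1}\frac{\PP_{t,x}(X_n=o)}{\pi_n(o)}.
\]
These functions have finite support, $g_T=0$, and
$g_t=K_tg_{t+1}+\1_{\{o\}}/\pi_t(o)$ for $t<T$.
Apply \eqref{eq:averaging} with $c=c_t$, $h=g_t$ and $f=g_{t+1}$.
Only the vertex $o$ contributes to the sum, and we find
\begin{equation}\label{eq:source}
 \cE_t(g_t)-2g_t(o)\leq\cE_t(g_{t+1})-2g_{t+1}(o)
 \leq\cE_{t+1}(g_{t+1})-2g_{t+1}(o).
\end{equation}
Since $g_T=0$, it follows that $\cE_s(g_s)\leq2g_s(o)$.
The definition of the capacity gives $\kappa_sg_s(o)^2\leq\cE_s(g_s)$,
so $g_s(o)\leq2/\kappa_s$. Using $\pi_n(o)\leq\pi_\infty(o)$ and letting
$T\to\infty$, we obtain \eqref{eq:visits} for $x=o$.
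For $x\neq o$, condition on $\tau_o^s=t$ and use $\kappa_t\geq\kappa_s$.
\end{proof}

\subsection{Comparison with the frozen escape probability}

The next lemma concerns a fixed network. It bounds from above any function
which almost attains the capacity.

\begin{lemma}[Near minimizers]\label{lem:near}
Let $\varphi\in C_c(V)$ satisfy $\varphi(o)=1$ and
$\cE_s(\varphi)\leq\kappa_s+\eta$. Then, for $x\neq o$,
\[
 \varphi(x)\leq1-u_s(x)+\sqrt{\eta\,H_s^o(\delta_x)}
 \qquad\text{and}\qquad
 K_s\varphi(o)\leq1-\frac{\kappa_s}{\pi_s(o)}+\sqrt{\frac{\eta}{\pi_s(o)}}.
\]
\end{lemma}

\begin{proof}
Choose a finite connected set $D$ containing $x$ and the support of
$\varphi$, and write $\varphi=1-u_s^D+w$. Then $w$ vanishes on $A$.
The function $1-u_s^D$ competes in the definition of $\kappa_s$, so
$C_s^D\geq\kappa_s$. Applying \eqref{eq:pythagoras} to the admissible
function $1-\varphi$, we get $\cE_s(w)\leq\eta$.

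A frozen walk which never hits $o$ leaves $D$ almost surely, so
$u_s^D(x)\geq u_s(x)$. By \eqref{eq:duality},
$w(x)^2\leq\eta H_s^D(\delta_x)\leq\eta H_s^o(\delta_x)$.
This proves the first bound.

By \eqref{eq:current}, $K_su_s^D(o)\geq\kappa_s/\pi_s(o)$.
Since $w(o)=0$, Jensen's inequality gives
\[
 (K_sw(o))^2\leq\frac1{\pi_s(o)}\sum_yc_s(o,y)(w(y)-w(o))^2
 \leq\frac{\eta}{\pi_s(o)}.
\]
This proves the second bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:avoid} and \eqref{eq:no-return}]
Fix $T>s$ and $\eps>0$. Since $\kappa_T\leq\kappa_*$, there is
$f\in C_c(V)$ with $f(o)=1$ and $\cE_T(f)\leq\kappa_*+\eps$.
Replacing $f$ by $|f|$, we may assume $f\geq0$.
Define $f_t$ as in Lemma~\ref{lem:backward}, with $B=\{o\}$.
Then $f_t\in C_c(V)$, $f_t(o)=1$ and
$f_t(y)\geq\PP_{t,y}(\tau_o^t\leq T)$ for every $y$. In particular,
\[
 \PP_{s,x}(\tau_o^s\leq T)\leq f_s(x),\qquad
 \PP_{s,o}(X_n=o\text{ for some }s<n\leq T)\leq K_sf_{s+1}(o).
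\]
By Lemma~\ref{lem:backward} and $\cE_s\leq\cE_{s+1}$, both $\cE_s(f_s)$ and
$\cE_s(f_{s+1})$ are at most $\kappa_*+\eps$.
So Lemma~\ref{lem:near} applies to $f_s$ and to $f_{s+1}$, with
$\eta=\kappa_*-\kappa_s+\eps$. The resulting bounds on the two
probabilities do not depend on $T$. Letting $T\to\infty$ and $\eps\to0$
gives \eqref{eq:avoid} and \eqref{eq:no-return}.
\end{proof}

Since $\kappa_s\to\kappa_*>0$ and $\pi_s(o)\to\pi_\infty(o)<\infty$,
the bound on $\liminf_s q_s(o)$ follows from \eqref{eq:no-return}.
The proof of Theorem~\ref{thm:transience} is complete.

\appendix
\section{Zero conductances and infinite degrees}\label{sec:general}

We finish with the setting of \cite{LiPark26}. The set $V$ is countably
infinite, and the symmetric functions $c_t:V\times V\to[0,\infty)$ increase
to a limit $c_\infty$. The limiting network is connected and satisfies
$\pi_\infty(x)<\infty$ for every $x$. When $\pi_t(x)=0$, we set $K_t(x,x)=1$.
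The criterion for recurrence of a fixed network in terms of energy remains
valid here; see \cite[Chapter~2]{LP16} or \cite[Section~2.1]{LiPark26}.

\begin{proposition}
In this setting, the conclusions of Theorem~\ref{thm:recurrence} hold if
$c_\infty$ is recurrent, and \eqref{eq:visits} holds if $\kappa_s>0$.
\end{proposition}

\begin{proof}
Because $\pi_\infty$ is finite, the sums in \eqref{eq:parts} converge
absolutely for functions which are constant outside a finite set.
Hence Lemma~\ref{lem:averaging} is unchanged. So is
Lemma~\ref{lem:backward} when $B^c$ is finite, since each $f_t$ then agrees
with $f$ outside a finite set.

Suppose that $c_\infty$ is recurrent, and let $D\ni o$ be finite.
The finitely many paths used to prove \eqref{eq:absorption}, chosen in the
limiting network, have positive conductances from some time on.
So \eqref{eq:absorption} still holds. For an admissible $f$,
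Lemma~\ref{lem:backward} and Fatou's lemma give
$\cE_s(p_s^D)\leq\cE_{c_\infty}(f)$. By recurrence, $D$ and $f$ can be chosen
to make this bound arbitrarily small. As in Section~\ref{sec:recurrence},
we conclude that $\PP_{s,x}(\tau_o^s<\infty)=1$ whenever $x$ is joined to
$o$ by a path of positive $c_s$-conductances.

Now let $s$ and $x$ be arbitrary. For all large $t$, the vertex $x$ is
joined to $o$ in the network $c_t$. So is $X_t$, because each edge crossed
before time $t$ has positive $c_t$-conductance. By the Markov property, the
walk almost surely visits $o$ at or after time $t$. This proves recurrence.

Suppose next that $\kappa_s>0$, so that $\pi_t(o)>0$ for $t\geq s$.
Fix a finite set $D\ni o$. In the definition of $g_t$ in
Section~\ref{sec:visits}, count only the visits made before $\tau_{D^c}^t$.
The recursion for $g_t$ then holds on $D$, and $g_t=g_{t+1}=0$ off $D$.
Thus \eqref{eq:averaging} again gives \eqref{eq:source}, and
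$g_s(o)\leq2/\kappa_s$. Letting $D\uparrow V$, we finish as before.
\end{proof}

\begin{thebibliography}{ABGK20}

\bibitem[ABGK20]{ABGK20}
G.~Amir, I.~Benjamini, O.~Gurel-Gurevich and G.~Kozma.
Random walk in changing environment.
\emph{Stochastic Process. Appl.} 130 (2020), 7463--7482.

\bibitem[DHMP17]{DHMP17}
A.~Dembo, R.~Huang, B.~Morris and Y.~Peres.
Transience in growing subgraphs via evolving sets.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1164--1180.

\bibitem[DHS14]{DHS14}
A.~Dembo, R.~Huang and V.~Sidoravicius.
Walking within growing domains: recurrence versus transience.
\emph{Electron. J. Probab.} 19 (2014), no.~106.

\bibitem[DHZ19]{DHZ19}
A.~Dembo, R.~Huang and T.~Zheng.
Random walks among time increasing conductances: heat kernel estimates.
\emph{Probab. Theory Related Fields} 175 (2019), 397--445.

\bibitem[DS84]{DS84}
P.~G. Doyle and J.~L. Snell.
\emph{Random Walks and Electric Networks}.
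Mathematical Association of America, 1984.

\bibitem[EL16]{EL16}
O.~El-Mennaoui and H.~Laasri.
On evolution equations governed by non-autonomous forms.
arXiv:1603.01100, 2016.

\bibitem[LiP26]{LiPark26}
R.~Li and J.~Park.
Recurrence and transience of random walks in monotonically changing
environments. arXiv:2609.28848, 2026.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem[Mou26]{Moumeni26}
N.~A. Moumeni.
Recurrence and transience in monotone environments: increasing conductances
and growing domains. arXiv:2611.15999, 2026.

\bibitem[You71]{Young71}
D.~M. Young.
\emph{Iterative Solution of Large Linear Systems}.
Academic Press, 1971.

\end{thebibliography}
\end{document}
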